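\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Nd}{\mathcal{N}(\mathbf{d})}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
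\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The depth of Eisenstein congruences over function fields]{The distribution of the depth of Eisenstein congruences of squarefree level over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Let $p\geq5$ be prime. We consider Drinfeld modular curves over $\F_q(t)$ of squarefree level, where one prime factor of the level has norm $-1$ modulo $p$ and no other has norm $\pm1$. We give a presentation of the Eisenstein Hecke algebra and, for $q$ large but fixed, determine its distribution to any given precision as the level varies. The depth of Eisenstein congruences turns out to be unbounded even when the number of prime factors, the index of the Eisenstein ideal and its number of generators are all fixed. For three prime factors and index $p$, the depth is at least $r+2$ for a proportion $p^{-r(r+1)/2}$ of levels. The proof rests on a vanishing theorem for the homology of pure braid groups.
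\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $p\geq5$ be prime and let $N$ be squarefree. To each weight 2 newform $f$ of level dividing $N$, with coefficients in $\overline{\Q}_p$, attach the least of the valuations $\val_p(a_\ell(f)-1-\ell)$ for $\ell\nmid Np$. The sum of these numbers is the \emph{depth} of Eisenstein congruences. For $N$ prime, Mazur \cite{Maz} showed that the Eisenstein ideal is locally principal, and Berger, Klosin, and Kramer \cite{BKK} deduced that the depth equals $\val_p(N-1)$.

For composite $N$ there is no such formula. Suppose that $N$ has $n+1$ prime factors, none congruent to $0$ or $1$ and exactly $s\geq1$ congruent to $-1$ modulo $p$, and put $\eta(N)=\prod_{\ell\mid N}(\ell^2-1)$. Hsu \cite{Hsu} identified the depth with the Hilbert--Samuel multiplicity of the Eisenstein ideal. Using results of Ribet and Yoo \cite{Yoo}, she bounded it below by $s\cdot2^{n-1}$ when $n\geq 1$, which often exceeds $\val_p(\eta(N))$. This bound is attained in each of her examples with $s=1$. One would like to know whether it is always attained, whether the depth is at least bounded in terms of $n$ and $\val_p(\eta(N))$, and, if not, how it is distributed. We answer these questions for $s=1$ over the rational function field.

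Let $q$ be a prime power with $p\nmid q(q^2-1)$, and let $n\geq1$. We call $\mathbf d=(d_0,\dots,d_n)$ \emph{admissible} if no $d_j$ is divisible by $p$ and
\[q^{d_0}\equiv-1\pmod p,\qquad q^{d_j}\not\equiv\pm1\pmod p\quad(1\leq j\leq n).\]
Put $d=\sum d_j$. Let $\Nd$ be the set of tuples $(\p_0,\dots,\p_n)$ of distinct monic irreducible polynomials in $\F_q[t]$ with $\deg\p_j=d_j$. We denote such a tuple by its product $N$. With $\eta(N)=\prod_j(q^{2d_j}-1)$, the integer
\[v=\val_p(\eta(N))=\val_p(q^{p-1}-1)\]
depends only on $q$.

By a \emph{newform} we mean one of Drinfeld type, that is, a cuspidal automorphic representation of $\mathrm{PGL}_2$ over $\F_q(t)$ that is Steinberg at $\infty$. Those of level dividing $N$ are the ones occurring in the Jacobian of the Drinfeld modular curve $X_0(N)$. We take Hecke eigenvalues in $\overline{\Q}_p$ and set
\[\depth(N)=\sum_f\ \min_{\mathfrak l\nmid N}\val_p\big(a_{\mathfrak l}(f)-1-q^{\deg\mathfrak l}\big),\]
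where $f$ runs over these newforms. Let $\T_N$ be the $\Z_p$-algebra generated by the operators $T_{\mathfrak l}$, $\mathfrak l\nmid N$, acting on them, localized at the ideal generated by $p$ and the $T_{\mathfrak l}-1-q^{\deg\mathfrak l}$. The latter elements generate the Eisenstein ideal $J\subset\T_N$.

The first main result concerns three prime factors, the smallest case in which $J$ is not principal. Throughout, $\kappa>0$ is a fixed constant.

\begin{theorem}\label{three}
Let $n=2$ and $r\geq0$. There is a constant $q_0=q_0(p,r,\kappa)$ such that, for every fixed $q\geq q_0$ with $v=1$,
\[\frac{\#\{N\in\Nd:\depth(N)\geq r+2\}}{\#\Nd}\longrightarrow p^{-r(r+1)/2}\]
as $d\to\infty$ through admissible $\mathbf d$ with $\min_jd_j\geq\kappa d$.
\end{theorem}

This follows from a description of the whole Hecke algebra. Let $I=(x_1,\dots,x_n)$ in $\Z_p[[x_1,\dots,x_n]]$. For $g\in I$ and an alternating $n\times n$ matrix $A=(a_{jk})$ of power series, put
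\begin{equation}\label{model}
T(g,A)=\Z_p[[x_1,\dots,x_n]]\Big/\Big(p^v+g,\ \ x_j\sum_ka_{jk}x_k\ \ (1\leq j\leq n)\Big).
\end{equation}
The pairs $(g,A)$ form a compact additive group, which we give its Haar probability measure.

\begin{theorem}\label{main}
Let $\mathbf d$ be admissible.
\begin{enumerate}
\item For every $N\in\Nd$ there are $g$, $A$ and an isomorphism $\T_N\simeq T(g,A)$ carrying $J$ to the image of $I$.
\item Let $k\geq1$. There is a constant $q_0=q_0(p,n,v,k,\kappa)$ with the following property. Suppose that $q\geq q_0$ and $\min_jd_j\geq\kappa d$, and let $\Omega$ be any set of isomorphism classes of rings equipped with an ideal. Then
\[\left|\frac{\#\{N\in\Nd:(\T_N/J^k,J)\in\Omega\}}{\#\Nd}-\mathrm{Prob}\big((T(g,A)/I^k,I)\in\Omega\big)\right|\leq q^{1-\kappa d/8k}.\]
\end{enumerate}
\end{theorem}

By (1), $\T_N/J\simeq\Z/p^v$ and $J/J^2\simeq(\Z/p^v)^n$. Thus the index of $J$ and its minimal number of generators are constant on $\Nd$. In contrast, (2) shows that for each $n\geq2$ the multiplicity of $J$ takes arbitrarily large values (Corollary \ref{unbounded}). For $v=1$ it also gives the proportion of levels at which the analogue of Hsu's bound is sharp (Corollary \ref{sharp}).

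We do not prove the corresponding distribution over $\Q$. We also stress that $q_0$ grows with the precision $k$, as is usual in arguments by homological stability.

The study of Eisenstein Hecke algebras of prime level through deformation rings is due to Calegari and Emerton \cite{CE}. Wake and Wang-Erickson extended it to certain squarefree levels \cite{WWE2}. They also proposed that, at prime level, the coefficients of the defining power series behave as if they were random \cite[\S1.6]{WWE1}. Theorem \ref{main} establishes a version of that heuristic in several variables. Eisenstein ideals of Drinfeld modular curves were studied by P\'al \cite{Pal} and by Papikian and Wei \cite{PW}. Our passage from homology to point counts follows Ellenberg, Venkatesh, and Westerland \cite{EVW}. Ellenberg and Shusterman \cite{ES} used vanishing of braid group homology to count Galois extensions ramified at a single prime, and Ma \cite{Ma} proved further vanishing theorems with applications to character sums. The version we need is for pure braid groups, and we prove it directly.

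Section \ref{prelim} contains the results on braid groups. In Section \ref{proofs} we realize $\T_N$ as the fixed locus of an automorphism of a formal disc and show that this automorphism is equidistributed. Section \ref{apps} draws the consequences for the depth.

\section{Braid group preliminaries}\label{prelim}

Let $P_d$ be the pure braid group on $d$ strands, with its standard generators $A_{ij}$ for $i<j$. For an interval $S\subset\{1,\dots,d\}$, let $P_S$ be the subgroup generated by the $A_{ij}$ with $i,j\in S$.

\subsection{A vanishing theorem}

\begin{theorem}\label{vanish}
Let $V$ be a finite-dimensional $\Q$-representation of $P_d$ with finite image. Let $S_1,\dots,S_m$ be disjoint intervals such that $V^{P_{S_a}}=0$ for each $a$. Then $H_i(P_d,V)=0$ for $i<m/2$.
\end{theorem}

\begin{proof}
We use a resolution of the kind constructed by Cohen and Suciu \cite{CS}. Recall that $P_j=F_j\rtimes P_{j-1}$, where $F_j$ is free on the $A_{ij}$ with $i<j$. The group $P_d$ acts on the set $F_j=P_j/P_{j-1}$ through its quotient $P_j$. Let $C^j$ be the two-term complex given by the inclusion of the augmentation ideal in $\Z F_j$. Its terms are free over $\Z F_j$, with bases $\{A_{ij}-1\}_{i<j}$ and $\{1\}$. By induction on $d$, the complex $C=\bigotimes_jC^j$ is a free resolution of $\Z$ over $\Z P_d$. Its basis is indexed by the sets $\sigma$ of pairs $i<j$ with distinct larger entries, and $\sigma$ has degree $\#\sigma$.

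For $B\subset\{1,\dots,m\}$, partition the strands into the intervals $S_a$ with $a\notin B$ and one remaining part. Pairs taken from different parts never interlace. Hence Artin's relations \cite[Lemma 1.8.2]{Bir} show that generators $A_{ij}$ belonging to different parts commute. They also show that, within a part, each $A_{rs}$ with $s<j$ normalizes the free factor of $F_j$ generated by the $A_{ij}$ of that part. So the parts generate a direct product $G'\times G''$ with $G''=\prod_{a\notin B}P_{S_a}$. Repeating the construction of $C$ with these free factors gives a subcomplex $C'\otimes C''\subset C$, where $C'$ and $C''$ are free resolutions for $G'$ and $G''$.

Let $B(\sigma)$ be the set of $a$ such that some pair in $\sigma$ has exactly one entry in $S_a$. Then $\#\sigma\geq\#B(\sigma)/2$, and the basis of $C'\otimes C''$ consists of the $\sigma$ with $B(\sigma)\subset B$. We may therefore filter $C\otimes_{P_d}V$ by $\#B(\sigma)$. The associated graded complex is the sum over $B$ of the complexes
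\[Q_B\otimes_{G'}(C''\otimes_{G''}V),\]
where $Q_B$ is the quotient of $C'$ spanned by the $\sigma$ with $B(\sigma)=B$. The complex $Q_B$ is free over $G'$ and lies in degrees at least $\#B/2$.

Over $\mathbb C$, the restriction of $V$ to $G''$ is a sum of outer tensor products of irreducible representations, and by hypothesis every factor is nontrivial. The K\"unneth formula gives $H_i(G'',V)=0$ for $i<m-\#B$. So the graded piece indexed by $B$ has no homology in degrees below $\#B/2+m-\#B\geq m/2$.
\end{proof}

\subsection{Iterated commutators}

The group $P_d$ acts on the free group on $\tau_1,\dots,\tau_d$ by the Artin action, which conjugates each $\tau_i$ and fixes $\tau_1\cdots\tau_d$. Let $e^+=\smat0100$, $e^-=\smat0010$ and $h=[e^+,e^-]$.

\begin{lemma}\label{comm}
Let $k\geq1$ and let $i_0,\dots,i_{2k}$ be distinct elements of an interval $S$. There is a braid in $P_S$ acting by $\tau_i\mapsto g_i\tau_ig_i^{-1}$, with each $g_i$ in the $2k$-th term of the lower central series, which has the following property.

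Let $L_i(X_1,\dots,X_d)$ be the Lie polynomial of degree $2k$ defined by $g_i$. Over a commutative $\Z[1/2]$-algebra, substitute $X_i=s_ie^{\pm}$, using one sign at $i_0,i_1,i_3,\dots,i_{2k-1}$ and the opposite sign at $i_2,i_4,\dots,i_{2k}$. Then $[L_i,X_i]=\delta_iX_i$, where
\[\delta_{i_0}=\mu s_{i_1},\qquad\delta_{i_1}=-\mu s_{i_0},\qquad\mu=\pm2^ks_{i_2}\cdots s_{i_{2k}},\]
and $\delta_i=0$ for all other $i$.
\end{lemma}

\begin{proof}
We use the standard description of the Artin action on the lower central series (see \cite{HM}). A commutator of length $r$ in $P_d$ conjugates each $\tau_i$ by an element of the $r$-th term, and so defines a derivation $X_i\mapsto[L_i,X_i]$ of the free Lie ring. Up to sign, commutators of braids go to brackets of derivations, and $A_{ab}$ goes to the derivation
\[X_a\mapsto[X_b,X_a],\qquad X_b\mapsto[X_a,X_b],\qquad X_i\mapsto0\quad(i\neq a,b).\]
On $\mathfrak{sl}_2^d$ this is the Hamiltonian vector field $X_i\mapsto[\nabla_iH,X_i]$ of the function $H=\tr(X_aX_b)$ for the Lie--Poisson structure, the gradients being taken with respect to the trace form. So an iterated commutator of the generators joining $i_0$ to $i_1,\dots,i_{2k}$ gives, up to sign, the vector field of
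\[H=\tr\big(X_{i_0}[X_{i_1},[X_{i_2},\dots,[X_{i_{2k-1}},X_{i_{2k}}]\cdots]]\big).\]

By symmetry and multilinearity we may assume that the sign at $i_0$ is $+$ and that all $s_i=1$. At a slot holding $e^-$, the gradient vanishes for weight reasons. At a slot holding $e^+$, it is a multiple of $h$, and $\delta_i$ is the value of $H$ with $h$ put in that slot. Since $[e^-,h]=2e^-$, this value is $2^k$ at $i_0$ and $-2^k$ at $i_1$. At any later slot the bracket contains $[e^-,e^-]$ and vanishes.
\end{proof}

\subsection{Sums over irreducible polynomials}

Let $U$ be the scheme over the Witt vectors of $\F_q$ parametrizing tuples of monic polynomials of degrees $d_0,\dots,d_n$ with separable product. It is the quotient of the ordered configuration space of $d$ points in $\mathbb A^1$ by $\prod_j\mathfrak S_{d_j}$. A complex embedding of the base gives a homomorphism $P_d\to\pi_1(U)$.

\begin{proposition}\label{count}
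Let $V$ be a $\Q$-representation of $\pi_1(U)$ with finite image, and let $\alpha$ be an automorphism of it of finite order. If $H_i(P_d,V)=0$ for $i<m/2$, then
\[\Big|\sum_{N\in\Nd}\tr(\alpha\,\mathrm{Frob}_N\mid V)\Big|\leq(4n+4)^d\,(\dim V)\,q^{d-m/4}.\]
\end{proposition}

\begin{proof}
The indicator function of the $d_j$-cycles in $\mathfrak S_{d_j}$ is $d_j^{-1}\sum_a(-1)^a\tr(\wedge^a\mathrm{Std})$. So it suffices to bound the sums over all of $U(\F_q)$ attached to the sheaves $V\otimes L$, for a collection of representations $L$ of $\prod_j\mathfrak S_{d_j}$ of total dimension at most $2^d$.

The ordered configuration space has a relative normal crossings compactification. Hence the $p$-adic cohomology of $V\otimes L$ is the same over $\overline{\F}_q$ as over $\mathbb C$; see \cite[Exp.~XIII]{SGA1} and \cite[Proposition 7.7]{EVW}. Over $\mathbb C$ it embeds in $H^*(P_d,V)\otimes L$. As $V$ and $L$ are self-dual, Poincar\'e duality gives $H^i_c(U_{\overline{\F}_q},V\otimes L)=0$ for $i>2d-m/2$.

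The space $U(\mathbb C)$ is a cover of degree at most $(n+1)^d$ of the unordered configuration space, which has the homotopy type of a complex with $2^{d-1}$ cells. So the total Betti number is at most $(2n+2)^d\dim(V\otimes L)$. The claim now follows from the trace formula and Deligne's bound \cite{De80}.
\end{proof}

\section{Eisenstein Hecke algebras: Proof of main results}\label{proofs}

\subsection{Coordinates on representations}

Fix an admissible $\mathbf d$ and a geometric point of $U$. Let $\Pi$ be the maximal pro-$p$ quotient of the fundamental group of $\mathbb A^1$ minus the $d$ roots, based at the tangent vector at $\infty$ given by $1/t$. It is free on inertia generators $\tau_1,\dots,\tau_d$, and $\tau_\infty=\tau_1\cdots\tau_d$ generates inertia at $\infty$. We say that $i$ has \emph{type} $j$ if it labels a root of the $j$-th polynomial.

These groups form a local system on $U$ (\cite[Exp.~XIII]{SGA1}, \cite[\S15]{De89}). Thus $\gamma\in\pi_1(U)$ acts by
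\[\tau_i\mapsto g_i\tau_{\sigma(i)}^{\chi(\gamma)}g_i^{-1},\qquad\tau_\infty\mapsto\tau_\infty^{\chi(\gamma)},\]
where $g_i\in\Pi$, the permutation $\sigma$ preserves types, and $\chi$ is the $p$-adic cyclotomic character. On $P_d$ this is the Artin action. For a representation $\rho$ of $\Pi$ into $\mathrm{SL}_2$, put
\[\rho^\gamma=D_\gamma^{-1}(\rho\circ\gamma)D_\gamma,\qquad D_\gamma=\smat{\chi(\gamma)}001.\]

For $N\in\Nd$, let $\varphi$ be the arithmetic Frobenius at $N$, and write $\Phi\rho=\Phi_N\rho=\rho^\varphi$. The cycles of its permutation $\sigma$ are the types. The group $\Pi\rtimes\varphi^{\widehat\Z}$ is a quotient of $\pi_1(\mathbb A^1_{\F_q}\smallsetminus N)$, and $\varphi$ comes from the decomposition group at $\infty$. So $\Phi\rho=\rho$ exactly when $\rho$ extends to a Galois representation with $\varphi\mapsto\smat q001$.

We parametrize nilpotent matrices by
\[E^+(z)=\mat{-z}{1}{-z^2}{z},\qquad E^-(w)=\mat{w}{-w^2}{1}{-w}.\]
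For $g=\smat abc{a'}$ of determinant $1$, we have
\begin{equation}\label{conj}
\begin{split}
gE^+(z)g^{-1}&=(a+bz)^2\,E^+\Big(\frac{c+a'z}{a+bz}\Big),\\
gE^-(w)g^{-1}&=(cw+a')^2\,E^-\Big(\frac{aw+b}{cw+a'}\Big).
\end{split}
\end{equation}
All our representations will have the shape
\begin{equation}\label{shape}
\rho(\tau_i)=\begin{cases}1+u_iE^+(z_i)&\text{if $i$ has type }j\geq1,\\1+\beta_iE^-(w_i)&\text{if $i$ has type }0.\end{cases}
\end{equation}
To find the coordinates of $\rho^\gamma$ at $i$, one applies (\ref{conj}) with $g=\rho(g_i)$ to those of $\rho$ at $\sigma(i)$, and then rescales by
\begin{equation}\label{scale}
(u,z)\mapsto(u,\chi(\gamma)z),\qquad(\beta,w)\mapsto(\chi(\gamma)^2\beta,\chi(\gamma)^{-1}w).
\end{equation}

\subsection{A family preserved by Frobenius}

Let $\Oo$ be $\Z_p$ or $\Z/p^M$. Put $\Lambda=\Oo[[x_1,\dots,x_n]]$, $I=(x_1,\dots,x_n)$ and $x=x_1+\dots+x_n$. Let $X$ be the set of $\rho:\Pi\to\mathrm{SL}_2(\Lambda)$ of the shape (\ref{shape}) such that:
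\begin{itemize}
\item for $i$ of type $j\geq1$, we have $u_i=x_j\beta_i$ with $\beta_i\equiv1/d_j\pmod I$, and $z_i\in\Lambda$;
\item for $i$ of type $0$, we have $w_i\in I$, and the residues of the $\beta_i$ in $\F_p$ lie in the subgroup generated by $q^2$ and take each of its values equally often.
\end{itemize}
Define a filtration on matrices, satisfying $\Fil^a\Fil^b\subset\Fil^{a+b}$, by
\[\Fil^{2k}=\mat{I^k}{I^{k+1}}{I^k}{I^k},\qquad\Fil^{2k+1}=\mat{I^{k+1}}{I^{k+1}}{I^k}{I^{k+1}}.\]
Each $\rho(\tau_i)$ lies in the pro-$p$ group $1+\Fil^1$, so the coordinates may be chosen freely. By (\ref{conj}) and (\ref{scale}), $\pi_1(U)$ acts on $X$.

Write $\rho\equiv_k\rho'$ if the $\beta_i$ and $z_i$ agree modulo $I^k$ and the $w_i$ agree modulo $I^{k+1}$. Let $X_k$ be the quotient of $X$ by this relation. Let $b(\rho)$ be the upper right entry of $\rho(\tau_\infty)$, and note that $b(\rho)\equiv x\pmod{I^2}$.

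\begin{lemma}\label{cong}
Let $k\geq0$, $\rho\equiv_k\rho'$ and $\gamma\in\pi_1(U)$.
\begin{enumerate}
\item We have $\rho^\gamma\equiv_k\rho'^\gamma$, and $\gamma$ permutes the ratios $\beta_i'/\beta_i$ modulo $I^{k+1}$ by $\sigma$.
\item If these ratios are $1$, then $\gamma$ permutes the $z_i'-z_i$ modulo $I^{k+1}$ and the $w_i'-w_i$ modulo $I^{k+2}$ by $\sigma$, and multiplies them by $\chi(\gamma)$ and $\chi(\gamma)^{-1}$ respectively.
\item We have $b(\rho')-b(\rho)\equiv\sum_i(u_i'-u_i)\pmod{I^{k+2}}$, the sum being over the $i$ of nonzero type.
\end{enumerate}
\end{lemma}

\begin{proof}
The representations agree modulo $\Fil^{2k+1}$ on the generators, hence everywhere. So the factors $a+bz$ and $cw+a'$ in (\ref{conj}) agree modulo $I^{k+1}$, and (1) follows. In case (2) they agree modulo $\Fil^{2k+2}$. Since $a+bz\equiv cw+a'\equiv1\pmod I$, the claim again follows from (\ref{conj}) and (\ref{scale}). For (3), note that $\rho'(\tau_\infty)-\rho(\tau_\infty)\equiv\sum_i(\rho'(\tau_i)-\rho(\tau_i))$ modulo $\Fil^{2k+2}$.
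\end{proof}

We next introduce changes of variables. Let $\G$ be the set of $\lambda=(\lambda_0,\dots,\lambda_n)$ in $(1+\m_\Lambda)^{n+1}$ such that
\begin{equation}\label{syz}
\sum_{j\geq1}x_j\lambda_j=x.
\end{equation}
Let $\theta_\lambda$ be the automorphism $x_j\mapsto\lambda_0\lambda_jx_j$ of $\Lambda$. Then $\G$ is a group under $(\lambda\lambda')_j=\lambda_j\theta_\lambda(\lambda_j')$, and it acts on matrices by
\[\lambda\cdot\mat abc{a'}=\mat{\theta_\lambda a}{\lambda_0^{-1}\theta_\lambda b}{\lambda_0\theta_\lambda c}{\theta_\lambda a'}.\]
Condition (\ref{syz}) says that $\lambda$ fixes $\smat1x01$. The group $\G$ acts on $X$ and on each $X_k$, commuting with $\pi_1(U)$. For $i$ of type $j$, it sends $\beta_i$ to $\lambda_j\theta_\lambda(\beta_i)$.

For $k\geq1$, let $\G_k$ be the normal subgroup on which all $\lambda_j\equiv1\pmod{I^k}$. It acts trivially on $X_k$, its cosets are the congruence classes modulo $I^k$, and
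\[\G_k/\G_{k+1}=\g_k:=\Big\{(h_0,\dots,h_n)\in(I^k/I^{k+1})^{n+1}:\sum_{j\geq1}x_jh_j=0\Big\}.\]
Let $\langle q\rangle\in1+p\Z_p$ be the quotient of $q$ by its Teichm\"uller representative. Let $\C\subset\G$ be the coset of $\G_1$ defined by $\lambda_0(0)=\langle q\rangle^2$.

A \emph{solution} for $N$ is a pair $(\rho,\lambda)\in X\times\C$ with
\[\Phi_N\rho=\lambda\rho,\qquad\rho(\tau_\infty)=\smat1x01.\]
We construct solutions one degree at a time. Let $X_k^\circ\subset X_k$ be defined by $\rho(\tau_\infty)\equiv\smat1x01\pmod{\Fil^{2k+1}}$. A \emph{solution of order $k$} is a pair in $X_k^\circ\times\C/\G_k$ with $\Phi_N\rho=\lambda\rho$.

For $k\geq1$, consider the $\rho\in X_{k+1}$ that lie over $X_k^\circ$ and satisfy $b(\rho)\equiv x\pmod{I^{k+2}}$. Identify two of them if they have the same image in $X_k$ and, for each $j$, the same product $\prod_{i\text{ of type }j}\beta_i$ modulo $I^{k+1}$. Call the quotient $Y_k$. By Lemma \ref{cong}(3), the condition on $b(\rho)$ depends only on the data just listed. Let $Y_0$ be the set of allowed tuples $(\beta_i\bmod I)$.

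For $P\in\mathrm{SL}_2(\Lambda)$, the Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
P^q=y_1P-y_2,\qquad y_1\equiv q,\quad y_2\equiv q-1\pmod{\tr P-2}.
\end{equation}
Together with Lemma \ref{cong}, this shows that $\pi_1(U)$ and $\G$ act on $Y_k$.

Multiplying every $\beta_i$ of type $j$ by $1+h_j$, with $h_j\in I^k$, changes $b(\rho)$ by $\sum_{j\geq1}x_jh_j$ modulo $I^{k+2}$. Since the $d_j$ are units, it follows that for $k\geq1$
\begin{equation}\label{torsor}
Y_k\to X_k^\circ\ \text{ is a torsor under }\G_k/\G_{k+1}=\g_k.
\end{equation}

\begin{lemma}\label{lift}
Let $k\geq0$, $\lambda\in\C$ and $\Psi=\lambda^{-1}\Phi_N$. The map $X_{k+1}^\circ\to Y_k$ is a bijection on fixed points of $\Psi$.
\end{lemma}

\begin{proof}
Let $y\in Y_k$ be fixed. A point of $X_{k+1}$ above $y$ is specified in two steps. First one chooses the $\beta_i$. Their ratios are $1+\delta_i$, where the $\delta_i\in I^k/I^{k+1}$ have sum zero on each type; this step is empty if $k=0$. Then one chooses the $z_i$ and $w_i$.

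By Lemma \ref{cong}, $\Psi$ acts affinely at each step. Modulo $p$, its linear part is $\sigma$ on the $\delta_i$, $q\sigma$ on the $z_i$, and $q^{-1}\sigma$ on the $w_i$. None of these has the eigenvalue $1$, because $p\nmid d_j$ and $q^{d_j}\not\equiv1$ for every $j$. So there is exactly one fixed point $\rho\in X_{k+1}$ above $y$.

It remains to check that $\rho\in X_{k+1}^\circ$. Write $P=\rho(\tau_\infty)=\smat abc{a'}$. We know that $c\in I^k$, that $a-1,a'-1\in I^{k+1}$, and that $b\equiv x\pmod{I^{k+2}}$. We also have
\[D_\varphi^{-1}P^qD_\varphi\equiv\lambda\cdot P\pmod{\Fil^{2k+3}}.\]
On each entry of a graded piece of $\Fil$, the element $\lambda$ acts by a scalar in $1+p\Oo$. By (\ref{CH}), the lower left entry of the left side is $q^2c$ modulo $I^{k+1}$. As $q^2\not\equiv1\pmod p$, we get $c\in I^{k+1}$. Then $\det P=1$ gives $\tr P\equiv2\pmod{I^{k+2}}$. So the upper left entry of the left side is $1+q(a-1)$ modulo $I^{k+2}$, and we get $a\equiv a'\equiv1\pmod{I^{k+2}}$.
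\end{proof}

\begin{corollary}\label{solutions}
Solutions exist for every $N$, and every solution of order $k\geq1$ lifts to a solution. If $\Oo$ is finite, the number of solutions of order $k$ is $\nu\cdot\#(\C/\G_k)$, where $\nu>0$ is independent of $N$ and $k$.
\end{corollary}

\begin{proof}
The fixed points on $Y_0$ are given by $q^2\beta_{\sigma(i)}=\langle q\rangle^2\beta_i$ for $i$ of type $0$. This recursion closes up because $q^{2d_0}\equiv1\pmod p$. So the fixed points correspond to the allowed values of a single $\beta_i$; let $\nu$ be their number. Lemma \ref{lift} settles the case $k=1$.

Now let $(\rho,\lambda)$ be a solution of order $k$. By (\ref{torsor}), each point $y\in Y_k$ above $\rho$ satisfies $\Phi_Ny=\lambda'y$ for exactly one lift $\lambda'\in\C/\G_{k+1}$ of $\lambda$. By Lemma \ref{lift}, the solutions of order $k+1$ above $(\rho,\lambda)$ are therefore in bijection with $\g_k$. Passing to the limit gives a solution.
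\end{proof}

\subsection{The Hecke algebra as a fixed locus}

We use two known results. The first is the Langlands correspondence for $\mathrm{GL}_2$, with local compatibility and purity \cite{Dr,Laf}. It says that irreducible two-dimensional $\overline{\Q}_p$-representations of $\pi_1(\mathbb A^1_{\F_q}\smallsetminus N)$ with determinant $\chi$ are pure. It also identifies the newforms $f$ of level dividing $N$ with those representations $\rho_f$ that are unipotent on inertia at each $\p_j$ and are a ramified extension of $1$ by $\chi$ at $\infty$.

The second is a theorem of de Jong \cite{dJ}. Let $\F$ be a finite field of characteristic $p\nmid q$. Then a continuous representation of the fundamental group of a smooth curve over $\F_q$ into $\mathrm{GL}_2(\F((y)))$ has finite image on the geometric fundamental group. Its use to prove that deformation rings are finite and flat is also taken from \cite{dJ}.

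\begin{proposition}\label{RT}
For every solution $(\rho,\lambda)$ for $N$, there is an isomorphism
\[\T_N\otimes\Oo\simeq T_\lambda:=\Lambda/\big(\lambda_0-1,\ x_j(\lambda_j-1)\ (1\leq j\leq n)\big)\]
carrying $J$ to the image of $I$.
\end{proposition}

\begin{proof}
\emph{Step 1: the deformation ring.} For a complete local $\Z_p$-algebra $B$, consider all coordinates in (\ref{shape}) with $u_i,w_i\in\m_B$, $z_i\in B$ and $\beta_i\in B^\times$. We keep $z_i$ as part of the data even if $u_i=0$. Formulas (\ref{conj}) and (\ref{scale}) define $\Phi$ on these tuples. It commutes with the free action of $c\in B^\times$ by diagonal conjugation,
\[(u,z,\beta,w)\mapsto(c^{-1}u,\,cz,\,c\beta,\,c^{-1}w).\]

Over a field of characteristic $p$, the fixed points form one orbit of this torus. Indeed they satisfy $u=w=0$ and $q^2\beta_{\sigma(i)}=\beta_i$, and then the $z_i$ are determined because $q^{d_j}\neq1$. Let $\mathcal X$ be the formal affine space obtained by completing at a fixed $\F_p$-point. Define $R$ by
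\[\operatorname{Spf}R=\mathcal X^\Phi/\widehat{\mathbb G}_m.\]
It does not depend on the chosen point. Fixing the value of one $\beta_i$ gives a Galois representation over $R$ with determinant $\chi$.

\emph{Step 2: $R\otimes\Oo\simeq T_\lambda$.} By (\ref{conj}), the action of $\Phi$ on the tangent space of $\mathcal X$ modulo $p$ is block triangular in the order $u,w,\log\beta,z$. Its diagonal blocks are $\sigma$, $q^{-1}\sigma$, $\sigma$ and $q\sigma$. So its generalized $1$-eigenspace has dimension $n+1$.

The automorphism group of $\mathcal X_\Oo$ is profinite and has an open pro-$p$ subgroup. Let $\Phi'$ be the prime-to-$p$ part of $\Phi$. It is a limit of powers of $\Phi$, so $\mathcal X^\Phi_\Oo\subset\mathcal X_\Oo^{\Phi'}$. By the previous paragraph, $\mathcal X_\Oo^{\Phi'}$ has embedding dimension $n+1$ over $\Oo$.

Take the reduction of $\rho$ as base point. Conjugating $\rho$ by the torus gives a map $\widehat{\mathbb G}_m\times\operatorname{Spf}\Lambda\to\mathcal X_\Oo$. It is injective on tangent spaces, and so is a closed immersion. Since $\Phi\rho=\lambda\rho$, its image is stable under $\Phi$, which acts on it by
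\[(c,x_j)\mapsto(\lambda_0c,\ \lambda_0\lambda_jx_j).\]
This action is unipotent on the tangent space modulo $p$, so $\Phi'$ acts trivially. The image therefore lies in $\mathcal X_\Oo^{\Phi'}$, and equals it by comparison of embedding dimensions. Taking fixed points of $\Phi$ gives $R\otimes\Oo\simeq T_\lambda$. Under this isomorphism, $I$ corresponds to the ideal generated by the $u_i$.

It remains to identify $R$ and this ideal with $\T_N$ and $J$. For this we take $\Oo=\Z_p$ and $R=T_\lambda$.

\emph{Step 3: traces and flatness.} For $i$ of type $j\geq1$ and $i'$ of type $0$, we have
\begin{equation}\label{trace}
\tr\rho(\tau_i\tau_{i'})-2=x_j\beta_i\beta_{i'}(1-z_iw_{i'})^2,
\end{equation}
which is a unit multiple of $x_j$. So $R$ is topologically generated by traces. Modulo $I$ the representation is lower triangular with diagonal $(\chi,1)$. Hence $IR$ is generated by the values of $\tr\rho-1-\chi$. By the Chebotarev density theorem, Frobenius elements suffice in both statements.

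Suppose that $R/p$ is infinite. Then there is a local map $R\to\F[[y]]$, with $\F$ finite, under which some $x_j$ is nonzero. By (\ref{trace}) the geometric image is infinite, contrary to de Jong's theorem. So $R$ is finite over $\Z_p$. By (\ref{syz}) the relations $x_j(\lambda_j-1)$ sum to zero, so $R$ is defined by $n$ equations in $n$ variables. It is therefore a complete intersection and flat over $\Z_p$.

\emph{Step 4: points of $R$ are newforms.} The ring $R/IR=\Z_p/(\langle q\rangle^2-1)$ is finite. So at a $\overline{\Q}_p$-point some $x_j$ is nonzero, and by (\ref{trace}) the representation is geometrically irreducible, hence pure. Since $\varphi$ has eigenvalues $q$ and $1$, purity forces $\rho(\tau_\infty)=\smat1x01$ to be nontrivial. Thus the point is $\rho_f$ for a newform $f$ of level dividing $N$, and $f$ is Eisenstein modulo $p$.

The sheaf $\mathrm{ad}^0\rho_f$ is pure of weight $0$ and has no geometric invariants. Its geometric $H^1$ has weights at least $1$ \cite{De80}. Hence $H^1(\mathbb A^1_{\F_q}\smallsetminus N,\mathrm{ad}^0\rho_f)=0$. As $R$ is generated by traces, $R[1/p]$ has no nonzero tangent vectors. So $R$ is reduced.

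\emph{Step 5: newforms are points of $R$.} Let $f$ be Eisenstein modulo $p$. The geometric image of $\rho_f$ is pro-$p$, so $\rho_f$ factors through $\Pi\rtimes\varphi^{\widehat\Z}$. Choose a basis with $\rho_f(\varphi)=\smat q001$. Since $q\not\equiv1$, the diagonal entries of $\rho_f$ are integral and reduce to $\chi$ and $1$. The product of any upper right entry and any lower left entry then lies in the maximal ideal. After diagonal conjugation, $\rho_f$ is integral, with lower triangular reduction, and its lower left entry reduces to a nonzero homomorphism $\bar c$ on $\Pi$.

We have $q^2\bar c(\tau_{\sigma(i)})=\bar c(\tau_i)$. By admissibility, $\bar c(\tau_i)\neq0$ exactly for $i$ of type $0$. For these $i$, the matrix $\rho_f(\tau_i)$ has the shape (\ref{shape}).

For $i$ of type $j\geq1$, a Frobenius element normalizing $\tau_i^{\Z_p}$ has eigenvalues congruent to $q^{d_j}$ and $1$. The eigenline for the first is spanned by a vector $(1,z_i)$ with $z_i$ integral. This line contains the image of $\rho_f(\tau_i)-1$, because $q^{2d_j}\not\equiv1$. So $\rho_f(\tau_i)$ has the shape (\ref{shape}) as well. The lines are canonical, so the resulting tuple is fixed by $\Phi$ and gives a point of $R$.

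Thus the reduced ring $R$ is the subalgebra of $\prod_f\overline{\Q}_p$ generated by the traces of Frobenius, where $f$ runs over the newforms that are Eisenstein modulo $p$. This subalgebra is $\T_N$, and $IR=J$ by Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $\Oo=\Z_p$. By exactness of the Koszul complex, (\ref{syz}) holds exactly when $\lambda_j-1=\sum_ka_{jk}x_k$ for $j\geq1$, with $(a_{jk})$ alternating. Also $\lambda_0-1$ has constant term $\langle q\rangle^2-1=\varepsilon p^v$ with $\varepsilon$ a unit. Writing $\lambda_0-1=\varepsilon(p^v+g)$, we get $T_\lambda=T(g,A)$. Now apply Corollary \ref{solutions} and Proposition \ref{RT}.
\end{proof}

\begin{remark}\label{haar}
The map $(g,A)\mapsto\lambda$ in this proof is affine and surjects onto $\C$. So it carries Haar measure to the uniform measure on $\C$ modulo $(p^M,I^k)$.
\end{remark}

\subsection{Equidistribution}

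From now on $\Oo=\Z/p^M$. For $k\geq1$, let
\[V_k=\ker\big(\Q[Y_k]\to\Q[X_k^\circ]\big).\]

\begin{proposition}\label{mono}
Let $m=\lfloor\min_jd_j/(k+1)\rfloor$. Then $H_i(P_d,V_k)=0$ for $i<m/2$.
\end{proposition}

\begin{proof}
Pure braids fix each $\beta_i$ modulo $I$. So $V_k$ is a direct sum over the possible tuples $(\beta_i\bmod I)$, and it suffices to treat one summand $V$.

The residues of the $\beta_i$ of type $0$ take at least two values, each equally often. We can therefore choose disjoint sets $S_1,\dots,S_m$, each containing $k+1$ indices of every type, including two of type $0$ with different residues. Conjugating by an element of the full braid group reorders the strands and does not change the homology. So we may assume that the $S_a$ are intervals. Let $S$ be one of them. We claim that each orbit of $P_S$ on the corresponding part of $Y_k$ is stable under $\g_k$.

Modulo $\Fil^2$, the matrix $\rho(\tau_i)-1$ is $(x_j/d_j)e^+$ for $i$ of type $j\geq1$, and $\beta_ie^-$ for $i$ of type $0$. Take a braid as in Lemma \ref{comm}. Then $\rho(g_i)\in1+\Fil^{2k}$, and $\rho(g_i)-1$ is congruent modulo $\Fil^{2k+1}$ to the value of $L_i$ at these leading terms. By (\ref{conj}), the braid fixes the image of $\rho$ in $X_k$ and multiplies $\beta_i$ by $1+\delta_i$ modulo $I^{k+1}$. So it acts on this part of $Y_k$ as the element of $\g_k$ with components
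\[h_j=\frac1{d_j}\sum_{i\text{ of type }j}\delta_i.\]

First take $i_0$ and $i_1$ of distinct types $j,j'\geq1$. The only nonzero components are
\[(h_j,h_{j'})=\frac{\mu}{d_jd_{j'}}(x_{j'},-x_j).\]
By choosing the other indices, we can make $\mu$ a unit times any monomial of degree $k-1$.

Next take $i_0$ and $i_1$ of type $0$ with different residues. The only nonzero component is $h_0=\mu(\beta_{i_1}-\beta_{i_0})/d_0$, and we can make it a unit times any monomial of degree $k$.

By exactness of the Koszul complex, these elements generate $\g_k$, which proves the claim. A vector of $V$ fixed by $P_S$ is therefore fixed by $\g_k$, and so is zero by (\ref{torsor}). Theorem \ref{vanish} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $M=vk$, so that $p^M$ kills both $\T_N/J^k$ and $T(g,A)/I^k$. For $\lambda\in\C$ and $r\geq1$, let $Z_r(N,\lambda)$ be the number of fixed points of $\lambda^{-1}\Phi_N$ on $X_r^\circ$. Then $Z_1(N,\lambda)=\nu$, and Lemma \ref{lift} gives
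\[Z_{r+1}(N,\lambda)=Z_r(N,\lambda)+\tr(\lambda^{-1}\Phi_N\mid V_r).\]

Let $C$ denote constants depending only on $p,n,v,k$. For $r<k$ we have $\dim V_r\leq C^d$, and for $q\geq C$ we have $\#\Nd\geq q^d/C^d$. Propositions \ref{count} and \ref{mono}, with $m\geq\kappa d/k-1$, therefore give
\begin{equation}\label{average}
\Big|\frac1{\#\Nd}\sum_{N\in\Nd}Z_k(N,\lambda)-\nu\Big|\leq C^dq^{1/4-\kappa d/4k}.
\end{equation}

Let $\Omega'$ be the set of $\lambda\in\C/\G_k$ with $(T_\lambda/I^k,I)\in\Omega$. By Corollary \ref{solutions} and Proposition \ref{RT}, every solution of order $k$ for $N$ satisfies $(T_\lambda/I^k,I)\simeq(\T_N/J^k,J)$. Hence
\[\frac{1}{\nu\cdot\#(\C/\G_k)}\sum_{\lambda\in\Omega'}Z_k(N,\lambda)=\begin{cases}1&\text{if }(\T_N/J^k,J)\in\Omega,\\0&\text{otherwise.}\end{cases}\]
Average this over $N$ and apply (\ref{average}). The main term is $\#\Omega'/\#(\C/\G_k)$, which is the required probability by Remark \ref{haar}. The error is at most $q^{1-\kappa d/8k}$ once $q\geq C^{8k/\kappa}$.
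\end{proof}

\section{Applications and examples}\label{apps}

\subsection{The depth as a multiplicity}

Let $\widetilde{\T}_N$ be the normalization of $\T_N$. The quotient $\widetilde{\T}_N/\T_N$ is finite, and $J\widetilde{\T}_N$ is principal. So, as in \cite[Proposition 4.1]{Hsu},
\[\depth(N)=\length_{\Z_p}(\widetilde{\T}_N/J\widetilde{\T}_N)=e(J,\T_N).\]
Put $S=\Z_p[[x_1,\dots,x_n]]/(p^v+g)$. The $x_j$ form a regular sequence in $S$ with quotient $\Z/p^v$. For fixed $g$, the images in $S$ of the $a_{jk}$ with $j<k$ are independent and Haar distributed. If $v=1$, then $S$ is a regular local ring with maximal ideal $IS$.

\begin{proof}[Proof of Theorem \ref{three}]
Here $T(g,A)=S/(x_1x_2a_{12})$, with $S$ regular of dimension $2$. The multiplicity of a hypersurface in a regular local ring is the order of its equation. So if $\T_N\simeq T(g,A)$, then
\[\depth(N)=2+\mathrm{ord}_S(a_{12}).\]
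The condition $\mathrm{ord}_S(a_{12})\geq r$ holds exactly when $T(g,A)/I^{r+2}$ has length $\binom{r+3}2$. Its probability is $1/\#(S/I^r)=p^{-r(r+1)/2}$. Now apply Theorem \ref{main}(2) with $k=r+2$.
\end{proof}

In the next two corollaries, proportions are limits as $d\to\infty$ through admissible $\mathbf d$ with $\min_jd_j\geq\kappa d$.

\begin{corollary}\label{unbounded}
Let $n\geq2$, $v\geq1$ and $r\geq1$. If $q\geq q_0(p,n,v,r,\kappa)$, then a set of levels of positive proportion satisfies $\depth(N)\geq r$.
\end{corollary}

\begin{proof}
With positive probability all the $a_{jk}$ lie in $I^rS$, and then $T(g,A)/I^r=S/I^r$. Whenever $(\T_N/J^r,J)$ has this form,
\[\length(J^{r-1}/J^r)=v\binom{r+n-2}{n-1}\geq r.\]
In a one-dimensional Cohen--Macaulay local ring, this length is at most $e(J,\T_N)$.
\end{proof}

\begin{corollary}\label{sharp}
Let $v=1$. Then $\depth(N)\geq2^{n-1}$ for every $N\in\Nd$. If $q\geq q_0(p,n,\kappa)$, the proportion of levels with equality is the probability that a uniformly random alternating $n\times n$ matrix over $\F_p$ has all its principal minors of even size nonzero. This probability is positive.
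\end{corollary}

\begin{proof}
The ring $T(g,A)$ is the quotient of the regular ring $S$ by $n-1$ elements of order at least $2$. So the multiplicity of $\T_N$ is at least $2^{n-1}$. Equality holds exactly when the quadratic parts of these elements form a regular sequence. Equivalently, the quadrics $x_j\sum_k\bar a_{jk}x_k$ define a cone of dimension $1$, where $\bar A$ is the reduction of $A$ to $\F_p$. This condition can be read from $T(g,A)/I^3$, so Theorem \ref{main}(2) applies to it.

The cone is the union of the kernels of the principal submatrices of $\bar A$. An alternating matrix has even rank. So all these kernels have dimension at most $1$ exactly when the principal minors of even size are nonzero. The matrix with $\bar a_{jk}=1$ for all $j<k$ has this property, since its principal Pfaffians all equal $1$.
\end{proof}

\subsection{An example}

Take $p=5$ and a sufficiently large $q\equiv2\pmod{25}$, so that $v=1$. A vector $\mathbf d$ is admissible when its entries are prime to $5$, $d_0\equiv2\pmod4$, and the other $d_j$ are odd. For $n=2$, the Eisenstein ideal always has index $5$ and needs exactly two generators. Theorem \ref{three} gives the following proportions.
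\[\begin{array}{|c|c|c|c|c|}\hline
\depth(N)&2&3&4&\geq5\\\hline
\text{proportion}&4/5&24/125&124/15625&1/15625\\\hline
\end{array}\]

\begin{remark}
Over $\Q$, the levels $78$, $195$, $354$, $618$ and $786$ computed in \cite[\S4.2]{Hsu} are of the kind considered in Theorem \ref{three}, and each has depth $2$. Theorem \ref{three} suggests that this should happen for a proportion $1-1/p$ of such levels, and that every larger depth should occur as well. We leave this as a conjecture, since we know of no substitute for Proposition \ref{count} over $\Q$.
\end{remark}

\end{document}
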